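\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tM}{\mathbf{M}}
\newcommand{\tN}{\mathbf{N}}
\newcommand{\tS}{\mathbf{S}}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\begin{document}

\title[Outer commutators of concise words]{Outer commutators of concise words and uniform conciseness on normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_1,\ldots,u_r$ be concise words in disjoint sets of variables, and let $w$ be an outer commutator word in $r$ variables.
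We prove that $w(u_1,\ldots,u_r)$ is concise if all the $u_i$, with at most one exception, are non-commutator words.
Two exceptions cannot be allowed: we construct a concise word $u$ such that the commutator of two disjoint copies of $u$ is not concise.
This settles in the negative a question raised by Azevedo and Shumyatsky.
We also show that if $w$ takes $m$ values on a tuple of normal subgroups of any group, then these values generate a subgroup of order at most $2^{m-1}$.
\end{abstract}

\maketitle

\section{\bf Introduction}

In this paper we determine how many of the words $u_i$ can be allowed to be arbitrary concise words in the following theorem of Fern\'andez-Alcober and Pintonello \cite[Theorem A]{FP2}: if $w$ is an outer commutator word and $u_1,\ldots,u_r$ are disjoint non-commutator words, then $w(u_1,\ldots,u_r)$ is concise.
Azevedo and Shumyatsky suggested in the introduction of \cite{AS} that $[u,v]$ might be concise for all disjoint concise words $u$ and $v$, in which case the answer would be all of them.
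We show that the answer is one.

\begin{thmA}
Let $w=w(x_1,\ldots,x_r)$ be an outer commutator word and let $u_1,\ldots,u_r$ be disjoint words.
If one of the $u_i$ is concise and all the others are non-commutator words, then $w(u_1,\ldots,u_r)$ is concise.
For $r\ge 2$, it suffices that the exceptional word be semiconcise.
\end{thmA}

\begin{thmB}
There exists a concise word $u$ with the following property.
Given an outer commutator word $w=w(x_1,\ldots,x_r)$ and $J\subseteq\{1,\ldots,r\}$, let $w_J$ be obtained from $w$ by replacing the variables $x_j$, $j\in J$, with disjoint copies of $u$ in new variables.
Then $w_J$ is concise if and only if $|J|\le 1$.
In particular, the commutator of two disjoint concise words need not be concise.
\end{thmB}

The second main result of \cite{FP2} says that if $w$ takes $m$ values on a tuple $\tN$ of normal subgroups, then $|w(\tN)|$ is bounded in terms of $m$ and $r$.
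We remove the dependence on $r$ and make the bound explicit.

\begin{thmC}
Let $w$ be an outer commutator word in $r$ variables, and suppose that $w$ takes exactly $m<\infty$ values on a tuple $\tN=(N_1,\ldots,N_r)$ of normal subgroups of a group $G$.
Then $|w(\tN)|\le 2^{m-1}$.
\end{thmC}

Our notation follows \cite{FP1,FP2}, with $[x,y]=x^{-1}x^y$.
Words are \emph{disjoint} if no two of them share a variable.
The \emph{outer commutator words} form the smallest family that contains the variables and is closed under commutators of disjoint words.
A \emph{non-commutator word} is one in which some variable has non-zero exponent sum.
For a tuple $\tS=(S_1,\ldots,S_r)$ of subsets of $G$, we put $w\{\tS\}=\{w(g_1,\ldots,g_r)\mid g_i\in S_i\}$ and $w(\tS)=\langle w\{\tS\}\rangle$, abbreviated to $w\{G\}$ and $w(G)$ when every $S_i$ is $G$.
A word $w$ is \emph{concise} if the finiteness of $w\{G\}$ always implies that of $w(G)$, and \emph{semiconcise} \cite{DST} if it always implies that of $[w(G),G]$.

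Outer commutator words are concise by a theorem of Wilson \cite{Wi}, while the first non-concise word was found by Ivanov \cite{Iv}.
The theorem of \cite{FP2} was preceded by the cases $w=[x_1,x_2]$ in \cite{DSTT}, $w=[x_1,x_2,x_3]$ in \cite{AS}, and lower central and derived words in \cite{FP1}.
For a non-commutator word $v$, Azevedo and Shumyatsky \cite{AS} also proved that $[u,v]$ is concise if $u$ is an outer commutator word, and that $[u,v]$ is concise in profinite groups if $u$ is.
As for Theorem C, when all the $N_i$ are equal to $G$, Fern\'andez-Alcober and Morigi \cite{FM} obtained the bound $2^{m-1}$ for soluble groups and $(m-1)^{m-1}$ for insoluble groups.
Thus Theorem C is an improvement in that case too.

Theorem A is proved in Section 2, where homomorphisms to $\Z$ that are bounded on a generating set take the place of the linear series of \cite{FP1,FP2}.
Theorem B is proved in Section 3, and depends on Olshanskii's theory of graded presentations \cite{Ol} and on the solution of the restricted Burnside problem.
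Theorem C is proved in Section 4, where one step uses the solution of Ore's conjecture.

\section{\bf Preliminaries and the case of one concise word}

We use throughout that, for normal subsets $X$ and $Y$ of a group, the subgroup $[\langle X\rangle,\langle Y\rangle]$ is generated by the commutators $[x,y]$ with $x\in X$ and $y\in Y$.

\begin{defn}
A subset $X$ of a group is \emph{ample} if every homomorphism $\langle X\rangle\to\Z$ that is bounded on $X$ is trivial.
A word $v$ is \emph{ample} if $v\{G\}$ is ample for every group $G$.
\end{defn}

The image of an ample set $X$ under a homomorphism defined on $\langle X\rangle$ is ample.
If, for some $k\ne0$, the set $X$ contains the $k$th powers of all elements of $\langle X\rangle$, then $X$ is clearly ample.
Hence subgroups are ample sets, and non-commutator words are ample words.

\begin{lem}
\label{finite normal}
Let $X$ be a finite normal subset of $G$ and let $W=\langle X\rangle$.
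Then $C_G(W)$ has finite index in $G$, the torsion elements of $W$ form a finite subgroup $T$, and $W/T$ is free abelian of finite rank.
In particular, if $X$ is ample then $W$ is finite.
\end{lem}

\begin{proof}
The group $G/C_G(W)$ embeds in $\Sym(X)$.
Thus $W$ is central-by-finite, and $W'$ is finite by Schur's theorem.
The assertions follow, since $W/W'$ is a finitely generated abelian group.
\end{proof}

In the next three results, $X$ and $Y$ are normal subsets of a group $G$, and we write
\[
U=\langle X\rangle,\quad V=\langle Y\rangle,\quad Z=\{[x,y]\mid x\in X,\ y\in Y\},\quad W=\langle Z\rangle=[U,V].
\]
We let $\mathcal B$ be the set of homomorphisms $W\to\Z$ that are bounded on $Z$, and $K$ the intersection of their kernels.
Since $Z$ is a normal subset, $K$ is normal in $G$.

\begin{lem}
\label{centralizes}
If $K=1$ and $Y$ is ample, then $[W,U]=1$.
\end{lem}

\begin{proof}
As $K=1$, the subgroup $W$ is abelian.
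For $x\in X$, $y\in Y$, $a\in W$ and $k\in\Z$, the set $Z$ contains
\[
[x,y^{a^k}]=\big[x,y[y,a]^k\big]=\big[x,[y,a]\big]^k\,[x,y].
\]
Hence every $\varphi\in\mathcal B$ vanishes on $[x,[y,a]]$, and this element is trivial.
It follows that $U$ centralizes $[W,V]$.

Fix $x,x'\in X$ and define $\psi:V\to W$ by $\psi(b)=[[x,b],x']$.
We have $[x,bb']\equiv[x,b][x,b']$ modulo $[W,V]$, and $c\mapsto[c,x']$ is an endomorphism of $W$ that is trivial on $[W,V]$.
So $\psi$ is a homomorphism.
For $y\in Y$ we have $\psi(y)=[x,y]^{-1}[x,y]^{x'}\in Z^{-1}Z$.
Thus, for every $\varphi\in\mathcal B$, the homomorphism $\varphi\circ\psi$ is bounded on $Y$, and so trivial.
Therefore $\psi$ is trivial.
This shows that $X$ centralizes $Z$.
\end{proof}

\begin{thm}
\label{ample ample}
If $X$ and $Y$ are ample, then so is $Z$.
Consequently, if $w$ is an outer commutator word and $\tS$ is a tuple of ample normal subsets, then $w\{\tS\}$ is ample, and $w(\tS)$ is finite whenever $w\{\tS\}$ is finite.
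\end{thm}

\begin{proof}
We must show that $W=K$, and we may pass to $G/K$.
Then $[W,U]=1$ by Lemma \ref{centralizes}, so $a\mapsto\varphi([a,y])$ is a homomorphism on $U$ for all $y\in Y$ and $\varphi\in\mathcal B$.
It is bounded on $X$, hence trivial.
Thus every $\varphi\in\mathcal B$ vanishes on $Z$, as required.
The second assertion follows by induction on the number of variables and by Lemma \ref{finite normal}.
\end{proof}

This already contains Theorems A and B of \cite{FP2}.
We now drop ampleness on one side.
The counting of automorphisms in the next proof is taken from the profinite argument in \cite[Section 6]{AS}.

\begin{thm}
\label{semiconcise ample}
Let $u$ and $v$ be disjoint words.
If $u$ is semiconcise and $v$ is ample, then $[u,v]$ is concise.
\end{thm}

\begin{proof}
Put $X=u\{G\}$ and $Y=v\{G\}$, and suppose that $Z$ is finite.
By Lemma \ref{finite normal}, we may assume that $W$ is free abelian of finite rank, and we have to prove that $W=1$.
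The subgroup $C=C_V(W)$ is normal of finite index in $V$.

We claim that $[U,C]=1$.
Given $x\in X$, the group $V$ acts by conjugation on the coset $xW$, by the rule
\[
(xa)^b=x[x,b]a^b\qquad(a\in W,\ b\in V).
\]
The permutation induced by $y\in Y$ is determined by $[x,y]\in Z$ and by the coset $yC$.
Hence the image of $Y$ in $\Sym(xW)$ is finite.
It is also an ample normal generating set of the image of $V$, which is therefore finite by Lemma \ref{finite normal}.
An element $c\in C$ acts as the translation by $[x,c]$.
As $W$ is torsion-free, we get $[x,c]=1$, and the claim follows.

Choose $y_1,\ldots,y_l\in Y$ with $V=\langle C,y_1,\ldots,y_l\rangle$.
By the claim, the automorphism of $V$ induced by $x\in X$ is determined by $[x,y_1],\ldots,[x,y_l]\in Z$.
Thus $u$ takes finitely many values in $G/C_G(V)$.
Since $u$ is semiconcise and $W\le[U,G]$, there is $k\ge1$ such that $W^k\le C_G(V)$.
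Then $[a,b]^k=[a^k,b]=1$ for all $a\in W$ and $b\in V$, whence $[W,V]=1$.
So $C=V$ and $W=[U,C]=1$.
\end{proof}

Since non-commutator words are ample, Theorem A is a special case of the following corollary, apart from the trivial case $r=1$.

\begin{cor}
\label{one exception}
Let $w$ be an outer commutator word in $r\ge2$ variables and let $u_1,\ldots,u_r$ be disjoint words.
If one of the $u_i$ is semiconcise and the others are ample, then $w(u_1,\ldots,u_r)$ is concise.
\end{cor}

\begin{proof}
Write $w=[\alpha,\beta]$, and let $\alpha^*$ and $\beta^*$ be the results of substituting the $u_i$ in $\alpha$ and $\beta$.
Inverting $w$ if necessary, we may assume that the exceptional word is substituted in $\alpha$.
Then $\beta^*$ is ample by Theorem \ref{ample ample}.
Also $\alpha^*$ is semiconcise, by hypothesis if $\alpha$ is a variable and by induction on $r$ otherwise.
Now apply Theorem \ref{semiconcise ample}.
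\end{proof}

Semiconciseness cannot be weakened here.
Indeed, if $y$ is a new variable, then the values of $[u,y]$ lie in $u\{G\}^{-1}u\{G\}$ and generate $[u(G),G]$.
Hence \emph{$[u,y]$ is concise if and only if $u$ is semiconcise}.

\section{\bf The case of two or more concise words}

We prove Theorem B in three steps.
First we find a word $t$ and a group in which the values of $t$ form a bounded subset of a permutation module.
As in Ivanov's example \cite{Iv}, they lie in the kernel of a central extension of a periodic group.
Next we turn $t$ into a concise word $u$ whose values are still bounded, by exploiting the difference between finite and infinite groups of a given exponent.
Finally, a bounded multilinear map on the module yields a group in which $w_J$ takes finitely many values.

If $M$ is a free abelian group with a given basis, the \emph{norm} of an element is the sum of the absolute values of its coordinates.
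A subset of $M$ is \emph{bounded} if the norm is bounded on it.

Let us recall a construction from \cite[\S25]{Ol}.
Let $F$ be the free group on a countable alphabet, and set $H(0)=F$.
Given $H(i-1)$, call a word of length $i$ \emph{simple} if it is not conjugate in $H(i-1)$ to a power of a shorter word.
Choose a maximal set of simple words of length $i$, none of which is conjugate in $H(i-1)$ to another one or to the inverse of another one.
These are the \emph{periods} of rank $i$.
Choose an odd integer $n_A$ for each such period $A$, and obtain $H(i)$ from $H(i-1)$ by adding the relators $A^{n_A}$.
Let $L$ be the normal closure in $F$ of the relators of all ranks, and put $H=F/L$.
Every $g\in H\smallsetminus\{1\}$ is conjugate to a power of a period, as one sees by considering a shortest word having a power conjugate to $g$.

\begin{thm}[Olshanskii]
\label{olshanskii}
There is an absolute constant $n_0$ such that the following hold whenever all the odd integers $n_A$ are at least $n_0$.
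\begin{enumerate}
\item
The group $L/[L,F]$ is free abelian, with the images of the relators as a basis.
\item
Every word $X\in L$ lies in the normal closure of the relators of length at most $2|X|$.
\item
Let $X_1,X_2,X_3$ be words that are non-trivial in $H$, and let $g\in H$ be such that $X_1X_2^g$ is conjugate to $X_3$ in $H$.
Then the pair $(X_1,X_2^g)$ is simultaneously conjugate in $H$ to $(X_1,X_2^T)$, for some word $T$ with $|T|\le 2(|X_1|+|X_2|+|X_3|)$.
\end{enumerate}
\end{thm}

In the terminology of \cite[\S\S25--26]{Ol}, these presentations have only relators of the first type and satisfy condition R, so they are aspherical and their reduced diagrams are B-maps.
Part (i) is then \cite[Theorem 31.1]{Ol}.
Parts (ii) and (iii) are, with weaker constants, the algebraic forms of two results on B-maps: \cite[Lemma 23.16]{Ol} for a disc, and \cite[Lemma 22.2]{Ol} (together with \cite[Lemma 24.9]{Ol}) for a sphere with three holes.
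The same translations are used in \cite[Lemma 1]{KT} and, for (iii), in the proof of \cite[Lemma 6]{IS}.

We enlarge $n_0$ so that $n_0>5$ and the free Burnside group $B(2,q)$ is infinite for all odd $q\ge n_0$ \cite[Theorem 19.1]{Ol}.
For the rest of the section, fix primes $p\ge n_0$ and $q>28p^2$, put $n=30pq^2$, and fix an integer $e$ with
\[
e\equiv1\pmod p,\qquad e\equiv0\pmod{30q^2}.
\]
Define the words
\[
\tau(x,y)=(xy)^py^{-p}x^{-p},\qquad t(x,y)=\tau\big(x^e,\;x^{-e}(x^ey^e)^e\big).
\]

Given a non-empty countable set $\Omega$, we apply the construction above to the alphabet $\{a_\omega,b_\omega\mid\omega\in\Omega\}$.
Call the words $a_\omega$, $b_\omega$ and $a_\omega b_\omega$ \emph{marked}.
We set $n_A=p$ for marked periods and $n_A=q$ for all other periods.
The periods of rank $1$ are taken to be the letters, and those of rank $2$ are chosen to include all the words $a_\omega b_\omega$.
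The abelianization of $H(1)$ shows that this is possible.
Every element of $H$ then has order $1$, $p$ or $q$.

The group $\Sym(\Omega)$ acts on $F$ by permuting subscripts, and it leaves $L$ invariant.
Indeed, $H(i)$ is obtained from $H(i-1)$ by imposing, for \emph{every} simple word $A$ of length $i$, the relation $A^p=1$ if $A$ or $A^{-1}$ is conjugate in $H(i-1)$ to a marked word, and $A^q=1$ otherwise.
This description involves no choices, so the kernel of $F\to H(i)$ is invariant by induction on $i$.

Put $P=F/[L,F]$, a central extension of $H$, and let $M$ be the subgroup of $P$ generated by the $p$th powers of the marked words.
By Theorem \ref{olshanskii}(i), these powers form a basis of $M$, and $\Sym(\Omega)$ permutes this basis.
We write $M$ additively, and set
\[
c_\omega=(a_\omega b_\omega)^p\in M,\qquad z_\omega=\tau(a_\omega,b_\omega)=c_\omega-a_\omega^p-b_\omega^p\in M.
\]

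\begin{lem}
\label{t bounded}
Let $\Gamma$ be a group of exponent dividing $30q$ that acts on $\Omega$, and let $E=P\rtimes\Gamma$.
Then $[x^n,y^n]$ is a law in $E$, and $t\{E\}$ is a bounded subset of $M$ containing every $z_\omega$.
\end{lem}

\begin{proof}
We use bars for images in $H$ of elements of $P$.
For $g\in E$ we have $g^{30q}\in P$, so the image of $g^{30q^2}$ in $H$ has order dividing $p$.
Hence $g^n$ lies in the abelian group $L/[L,F]$, which proves the first assertion.

Both exponent sums of $\tau$ are zero, so for $a,b\in P$ the value $\tau(a,b)$ depends only on $\bar a$ and $\bar b$.
Let $x,y\in E$, and put $a=x^e$, $b=y^e$ and $c=(ab)^e$.
Then $a,b\in P$ and $\bar a^p=\bar b^p=1$.
If $\bar a\bar b$ has order $q$, then $\bar c=1$ and $t(x,y)=\tau(a,a^{-1})$ is trivial.
Otherwise $\bar c=\bar a\bar b$, and
\[
t(x,y)=\tau(a,b),\qquad \bar a^p=\bar b^p=(\bar a\bar b)^p=1.
\]
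In particular $t(a_\omega,b_\omega)=z_\omega$.
In this second case $\tau(a,b)$ is central in $P$, so it is unchanged when the pair $(\bar a,\bar b)$ is conjugated.

If one of $\bar a$, $\bar b$, $\bar a\bar b$ is trivial, then $a$ and $b$ commute and $\tau(a,b)$ is trivial.
If not, each of these three elements is conjugate to $A^j$ for a marked word $A$ and some $j$ with $|j|<p/2$, and so to a word of length less than $p$.
By Theorem \ref{olshanskii}(iii), we may assume that $a$ and $b$ are represented by words $X$ and $Y$ with $|X|\le p$ and $|Y|\le13p$.
The words $X^p$, $Y^p$ and $(XY)^p$ lie in $L$ and have length at most $14p^2$.
The relator of an unmarked period has length at least $q>28p^2$.
Hence, by Theorem \ref{olshanskii}(ii), the images of these three words in $P$ lie in $M$, and so $\tau(a,b)\in M$.
Finally, $\Sym(\Omega)$ has only finitely many orbits on pairs of words of length at most $13p$, and it preserves the norm of $M$.
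Thus $t\{E\}$ is bounded.
\end{proof}

We come to the second step.
By the solution of the restricted Burnside problem (Zelmanov \cite{Ze1,Ze2}, with the reduction of Hall and Higman \cite{HH} and the classification of finite simple groups), the orders of the finite $2$-generator groups of exponent dividing $n$ are bounded.
Hence the words in $x,y$ that are laws in all finite groups of exponent dividing $n$ form a subgroup of finite index in the free group on $x,y$.
Since $B(2,q)$ is infinite, one of these words, say $s(x,y)$, is not a law in $B(2,q)$.
The word of Theorem B is
\begin{equation}
\label{def u}
u=[y_1^n,y_2^n]\,\big[t(y_3,y_4)^n,\,s(y_5,y_6)\big].
\end{equation}

\begin{lem}
\label{u concise}
The word $u$ is concise.
\end{lem}

\begin{proof}
Suppose that $u\{G\}$ is finite.
All values of $[y_1^n,y_2^n]$ are values of $u$, so $[G^n,G^n]$ is finite by Theorem \ref{ample ample}, and we may assume that $G^n$ is abelian.
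Then $u(G)\le G^n$, and each value of $u$ has the form $[a,g]$ with $a\in G^n$ and $g\in s\{G\}$.
The group $G/C_G(u(G))$ is finite of exponent dividing $n$, so it satisfies the law $s$.
Thus $g$ commutes with $[a,g]$, and $[a,g]^n=[a,g^n]=1$.
Hence the abelian group $u(G)$ is generated by finitely many elements of finite order.
\end{proof}

\begin{thm}
\label{not concise}
Let $w=w(x_1,\ldots,x_r)$ be an outer commutator word and let $J\subseteq\{1,\ldots,r\}$ have size $k\ge2$.
Then there is a group $G$ such that $w_J\{G\}$ is finite and $w_J(G)$ is a non-trivial free abelian group.
\end{thm}

\begin{proof}
We number the variables of $w$ from left to right.
Let $\Gamma=\Gamma_1\times\cdots\times\Gamma_r$, where $\Gamma_i=B(2,q)$ for $i\in J$, and $\Gamma_i$ is the alternating group of degree $5$ for $i\notin J$.
Let $Q$ be the finite direct factor $\prod_{i\notin J}\Gamma_i$.
The group $\Gamma$ has exponent dividing $30q$, and acts on $\Omega=\Gamma\times J$ by right multiplication on the first component.
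Let $E$ and $M$ be as in Lemma \ref{t bounded}.
Then $E$ acts on $M$ through $\Gamma$, permuting the basis, and \eqref{def u} gives
\begin{equation}
\label{u values}
u\{E\}=\{n(a^g-a)\mid a\in t\{E\},\ g\in s\{E\}\}.
\end{equation}
This is a bounded subset of $M$.

Take a free group $\Phi$ mapping onto $E$, and let $R$ be the preimage of $M$.
As $R$ is free, the augmentation ideal $I$ of $\Z R$ satisfies $I^d/I^{d+1}\cong(R/R')^{\otimes d}$ naturally.
Hence the Magnus map $g\mapsto g-1$, followed by the map induced by $R/R'\to M$, gives $\Phi$-equivariant homomorphisms
\[
\mu_d:\gamma_d(R)\longrightarrow M^{\otimes d}\qquad(d\ge1).
\]
Here $\mu_1$ is the projection onto $M$, and for $g\in\gamma_d(R)$, $h\in\gamma_{d'}(R)$ and $y\in\Phi$ we have
\begin{align}
\mu_{d+d'}([g,h])&=\mu_d(g)\otimes\mu_{d'}(h)-\mu_{d'}(h)\otimes\mu_d(g),\label{mu1}\\
\mu_d([g,y])&=-\mu_d([y,g])=\mu_d(g)^y-\mu_d(g).\label{mu2}
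\end{align}
We give $M^{\otimes d}$ the basis formed by the tensor products of basis elements of $M$.

By a \emph{subcommutator} of $w$ we mean any of the words that occur in its recursive construction, including the variables and $w$ itself.
For a subcommutator $v$, let $d(v)$ be the number of $j\in J$ such that $x_j$ occurs in $v$, and let $v_J$ be the corresponding part of $w_J$.
From \eqref{u values}, \eqref{mu1} and \eqref{mu2} we get by induction that, if $d=d(v)\ge1$, then
\begin{equation}
\label{bounded values}
v_J\{\Phi\}\subseteq\gamma_d(R)\quad\text{and}\quad\mu_d(v_J\{\Phi\})\text{ is bounded}.
\end{equation}
For such a word $v$, let $j_1<\cdots<j_d$ be the indices in $J$ that occur in it.
Define a homomorphism $\rho_v:M^{\otimes d}\to\Z\Gamma$ by
\[
\rho_v\big(c_{(\sigma,j_1)}\otimes\cdots\otimes c_{(\sigma,j_d)}\big)=\sigma\qquad(\sigma\in\Gamma),
\]
and by sending all other basis elements to $0$.
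Let $\pi:\Z\Gamma\to\Z Q$ be induced by the projection $\Gamma\to Q$.
These maps do not increase norms, and are equivariant when $\Gamma$ acts on the group rings by right multiplication.
Hence the kernel $K$ of
\[
\theta=\pi\circ\rho_w\circ\mu_k:\gamma_k(R)\longrightarrow\Z Q
\]
is normal in $\Phi$.
We put $G=\Phi/K$.
By \eqref{bounded values}, the map $\theta$ embeds $w_J(G)$ in $\Z Q$ and sends $w_J\{G\}$ to a bounded set.
As $Q$ is finite, $w_J\{G\}$ is finite.

It remains to find a value of $w_J$ outside $K$.
For a subcommutator $v$, let $\Gamma_v$ be the product of the $\Gamma_i$ such that $x_i$ occurs in $v$.
Let $M_v$ be the submodule of $M$ spanned by the $z_{(\sigma,j)}$ such that $\sigma\in\Gamma$, $j\in J$ and $x_j$ occurs in $v$.
We claim that, if $d=d(v)\ge1$, there is $g_v\in v_J\{\Phi\}$ such that $\xi_v=\mu_d(g_v)$ and $f_v=\rho_v(\xi_v)$ satisfy:
\begin{enumerate}
\item[(a)] $\xi_v\in M_v^{\otimes d}$.
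\item[(b)] $f_v\in\Z\Gamma_v$, and the coefficient of $1$ in $f_v$ is not zero.
\item[(c)] If $d\ge2$, then $f_v\in\Z Q$.
\end{enumerate}

If $v=x_j$ with $j\in J$, choose a non-trivial value $\sigma$ of $s$ in $\Gamma_j$.
By \eqref{u values}, we can take $\xi_v=n(z_{(\sigma,j)}-z_{(1,j)})$, and then $f_v=n(\sigma-1)$.

Now let $v=[\alpha,\beta]$, and note that $\Gamma_\alpha\cap\Gamma_\beta=1$.
Suppose that $d(\beta)=0$.
Then $\Gamma_\beta$ is a non-trivial perfect subgroup of $Q$, so $\beta$ takes a value $\sigma\ne1$ in it.
Lift $\sigma$ to $y\in\beta\{\Phi\}$ and put $g_v=[g_\alpha,y]$.
By \eqref{mu2}, condition (a) holds and $f_v=f_\alpha\sigma-f_\alpha$.
This gives (c), and also (b), because $1\notin\Gamma_\alpha\sigma$.
The case $d(\alpha)=0$ is symmetric.

Suppose finally that $d(\alpha),d(\beta)\ge1$, and put $g_v=[g_\alpha,g_\beta]$.
By \eqref{mu1}, we have $\xi_v=\xi_\alpha\otimes\xi_\beta-\xi_\beta\otimes\xi_\alpha$, and (a) holds.
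The variable $x_{j_1}$ occurs in $\alpha$, so no element of $M_\beta$ involves a basis element $c_{(\sigma,j_1)}$.
Thus $\rho_v(\xi_\beta\otimes\xi_\alpha)=0$.
On the other hand, $\rho_v(\xi_\alpha\otimes\xi_\beta)$ is the coefficientwise product of $f_\alpha$ and $f_\beta$.
By (b) for $\alpha$ and $\beta$, this is a non-zero multiple of $1$.
So (b) and (c) hold, and the claim is proved.

For $v=w$, conditions (b) and (c) give $\theta(g_w)=\pi(f_w)=f_w\ne0$.
\end{proof}

Theorem B now follows from Lemma \ref{u concise}, Theorem \ref{not concise} and Theorem A.

\section{\bf Uniform conciseness on normal subgroups}

As in \cite{FM}, the bound will come from word values all of whose powers are again word values.
We find them by shrinking the tuple of normal subgroups.

All tuples in this section consist of normal subgroups of $G$, and $\tM\le\tN$ means that $M_i\le N_i$ for every $i$.
If $w=[\alpha,\beta]$, we evaluate $\alpha$ and $\beta$ on $\tN$ by using the components that correspond to their variables, so that $w(\tN)=[\alpha(\tN),\beta(\tN)]$.
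For every outer commutator word $w$, the subgroup $w(\tN)$ lies in each $N_i$.
Also, if $L\trianglelefteq G$, the Three Subgroup Lemma and induction give
\begin{equation}
\label{leibniz}
[w(\tN),L]\le\prod_{i=1}^r w(N_1,\ldots,[N_i,L],\ldots,N_r).
\end{equation}

\begin{lem}
\label{shrink}
Let $w=[\alpha,\beta]$ be an outer commutator word, and suppose that $W=w(\tN)\ne1$.
Then there is $\tM\le\tN$ such that $w(\tM)$ is non-trivial and is either contained in $W'$ or centralized by one of $\alpha(\tM)$ and $\beta(\tM)$.
\end{lem}

\begin{proof}
Call $\tM\le\tN$ \emph{good} if $w(\tM)\ne1$, and assume that no good tuple satisfies the second alternative.
If $\tM$ is good, then $[\alpha(\tM),[\beta(\tM),\alpha(\tM)]]\ne1$.
By \eqref{leibniz} for $\beta$, there is a variable $x_i$ of $\beta$ such that replacing $M_i$ with $[M_i,\alpha(\tM)]$ gives a good tuple $\tM^*$.
Symmetrically, there is a variable $x_j$ of $\alpha$ such that replacing $M_j^*$ with $[M_j^*,\beta(\tM^*)]$ gives a good tuple $\tM^+$.
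Note that $\alpha(\tM^+)\le M_j^+\le\beta(\tM^*)=\beta(\tM^+)$.

Define a descending sequence by $\tM_0=\tN$ and $\tM_{k+1}=\tM_k^+$.
There are $k<l$ such that the same variable $x_i$ of $\beta$ is used in the steps starting at $\tM_k$ and at $\tM_l$.
Then the $i$th component of $\tM_l$ lies in $\alpha(\tN)$, while $\alpha(\tM_l)\le\beta(\tM_l)\le\beta(\tN)$.
So the $i$th component of $\tM_{l+1}$ lies in $W$.
It follows that $\alpha(\tM_{l+1})\le\beta(\tM_{l+1})\le W$, and $w(\tM_{l+1})\le W'$.
\end{proof}

\begin{lem}
\label{abelian image}
Let $w$ be an outer commutator word, and let $\varphi$ be a non-trivial homomorphism from $w(\tN)$ to an abelian group.
Then $\varphi(w\{\tN\})$ contains a non-trivial subgroup.
\end{lem}

\begin{proof}
We use induction on the number of variables, the case of one variable being clear.
Let $w=[\alpha,\beta]$.
After factoring out the core of $\ker\varphi$ in $G$, the subgroup $w(\tN)$ is abelian and $\ker\varphi$ contains no non-trivial normal subgroup of $G$.
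By Lemma \ref{shrink} and symmetry, we may assume that there is $\tM\le\tN$ such that $w(\tM)\ne1$ is centralized by $\beta(\tM)$.
For each $x\in\alpha\{\tM\}$, the map $b\mapsto\varphi([x,b])$ is then a homomorphism on $\beta(\tM)$, which sends $\beta\{\tM\}$ into $\varphi(w\{\tN\})$.
As $\varphi$ is non-trivial on $w(\tM)$, one of these homomorphisms is non-trivial, and we apply the induction hypothesis to it.
\end{proof}

\begin{thm}
\label{subgroup of values}
Let $w$ be an outer commutator word.
If $W=w(\tN)$ is finite and non-trivial, then the set $w\{\tN\}$ contains a non-trivial subgroup.
\end{thm}

\begin{proof}
We may assume that $w=[\alpha,\beta]$, and we argue by induction on $|W|$.
Let $\tM$ be as in Lemma \ref{shrink}.
By induction, we may assume that $w(\tM)=W$.
Since $w(\tM)\le\alpha(\tM)\cap\beta(\tM)$, the group $W$ is then perfect or abelian.
In the abelian case, apply Lemma \ref{abelian image} to the identity map.

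Suppose that $W$ is perfect.
As $w\{W\}\subseteq w\{\tN\}$, we can work inside $W$.
Let $L$ be a maximal normal subgroup of $W$.
If $w(L,W,\ldots,W)\ne1$, the induction hypothesis applies, because this subgroup lies in $L$.
Otherwise, since $W$ is perfect, some iterated commutator $[L,W,\ldots,W]$ is trivial, and $L\le Z(W)$ by Gr\"un's lemma.

Every element of a finite non-abelian simple group is a commutator \cite{LOST}, and hence a value of any given outer commutator word.
Thus each element of $W$ is congruent modulo $Z(W)$ both to a value of $\alpha$ and to a value of $\beta$.
So all commutators of elements of $W$ lie in $w\{W\}$.
Let $S$ be a minimal non-abelian subgroup of $W$.
By the theorem of Miller and Moreno, $S$ is soluble, so $S'$ is abelian and non-trivial.
Lemma \ref{abelian image}, applied in $S$ to the word $[x_1,x_2]$, gives a non-trivial subgroup consisting of commutators.
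\end{proof}

\begin{proof}[Proof of Theorem C]
The subgroup $W=w(\tN)$ is finite by Theorem \ref{ample ample}.
We use induction on $m$, and we may assume that $W\ne1$.
By Theorem \ref{subgroup of values}, the set $w\{\tN\}$ contains a subgroup of prime order $\ell$, and hence all its distinct conjugates $C_1,\ldots,C_c$.
Let $A$ be the normal subgroup that they generate.

We have $A=C_1\cdots C_c$, by Dietzmann's argument.
Namely, among the shortest expressions of an element of $A$ as a product of elements of the $C_i$, take one whose sequence of indices is lexicographically least.
The identity $gh=hg^h$ shows that this sequence is strictly increasing.
Therefore $|A|\le\ell^c\le2^{c(\ell-1)}$.

On the other hand, $A$ contains at least $c(\ell-1)$ non-trivial elements of $w\{\tN\}$.
So $w$ takes at most $m-c(\ell-1)$ values on the image of $\tN$ in $G/A$.
By induction $|W/A|\le2^{m-c(\ell-1)-1}$, and the result follows.
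\end{proof}

We do not claim that $2^{m-1}$ is optimal for large $m$, but any bound independent of $w$ must be exponential in a power of $m$.
To see this, let $\mathcal A$ be the algebra over $\mathbb F_2$ having as a basis the non-empty monomials in $y_1,z_1,\ldots,y_r,z_r$ with strictly increasing subscripts, all other monomials being zero.
Let $G=1+\mathcal A$ and $N_i=1+I_i$, where $I_i$ is the ideal generated by $y_i$ and $z_i$.
The values of $w=[x_1,\ldots,x_r]$ on $\tN$ are the elements $1+v_1\cdots v_r$ with $v_i\in\{0,y_i,z_i,y_i+z_i\}$.
Hence $m=3^r+1$ and $|w(\tN)|=2^{2^r}=2^{(m-1)^{\log_32}}$.

\end{document}
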